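\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Short Cycles of Separable Permutations]{The Short Cycles of Separable Permutations and of Their Infinite Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05, 60F05, 05A05}
\keywords{separable permutations, cycle structure, substitution-closed class, squared Bessel process}

\begin{abstract}
Let $C_k$ be the number of $k$-cycles of a uniformly random separable permutation of $[n]$, and let $\Omega(k)$ be the number of prime factors of $k$, counted with multiplicity. We show that $C_k$ is of order $(\log n)^{1+\Omega(k)}$. The normalized cycle counts converge jointly, with all moments, to constant multiples of the iterated integrals of a single squared Bessel process of dimension four. The same limit law holds for every substitution-closed class in the standard regime and for samples from the biased Brownian separable permutons, with constants that depend only on the parameter of the permuton. For the infinite limit of separable permutations constructed by Pinsky, it holds with dimension two in place of four.
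\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Write $S_n$ for the symmetric group on $[n]=\{1,\dots,n\}$. For $\alpha\in S_d$ and permutations $\sigma^1,\dots,\sigma^d$, the \emph{substitution} $\alpha[\sigma^1,\dots,\sigma^d]$ is obtained by blowing up the $i$th point of the diagram of $\alpha$ into a copy of the diagram of $\sigma^i$. The \emph{separable} permutations are those generated from the one-point permutation by substitutions into $12$ and $21$. They are also the permutations that avoid $2413$ and $3142$.

The diagram of a large uniformly random separable permutation $\sigma$ is understood at several scales. Globally it converges to the Brownian separable permuton \cite{BBFGP}. Its local limit near a typical point was found in \cite{BBFS}. Near a corner, Pinsky \cite{P} showed that it converges to a random map from $\mathbb N$ to $\mathbb N\cup\{\infty\}$ with a regenerative structure. These results do not say what happens when $\sigma$ is iterated. In this paper we find the joint limit law of the numbers $C_1,C_2,\dots$ of cycles of each length, both for $\sigma$ and for its infinite limit.

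For the uniform measure on $S_n$, it is classical that the $C_k$ converge to independent Poisson variables with means $1/k$. Mukherjee \cite{Mu} proved Poisson limits for permutations that converge to a permuton, under a regularity condition that excludes singular limits such as the one here. Fixed points of permutations avoiding a pattern of length three were studied by Miner and Pak \cite{MP} and by Hoffman, Rizzolo and Slivken \cite{HRS1,HRS2}. Vatter \cite[Section 4]{V} asked about the proportion of derangements in permutation classes, and separable derangements were enumerated in \cite{DGPS}. Our main concern is with cycles of length $k\ge2$. Their order of magnitude turns out to depend on the prime factorization of $k$.

We first describe the models to which the results apply. A permutation in $S_d$, $d\ge4$, is \emph{simple} if it maps no interval with between $2$ and $d-1$ elements onto an interval. We call a sequence of probability measures $P_n$ on $S_n$ a \emph{standard model} if it is of one of the following two kinds.

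\smallskip
\noindent\textbf{(A)} $P_n$ is uniform on $\mathcal C\cap S_n$, where $\mathcal C$ is a permutation class that contains $12$ and $21$ and is closed under substitution. The generating function $S(y)$ of the simple permutations in $\mathcal C$ has radius of convergence $R_S>0$, and
\begin{equation}\label{H1}
\lim_{y\uparrow R_S}S'(y)>\frac2{(1+R_S)^2}-1.
\end{equation}

\noindent\textbf{(B)} Take a uniformly random plane binary tree with $n$ leaves. Label its internal vertices independently by $12$ with probability $p\in(0,1)$ and by $21$ otherwise. Then $P_n$ is the law of the permutation obtained by performing the indicated substitutions.
\smallskip

Condition \eqref{H1} is the ``standard case'' of Bassino, Bouvel, F\'eray, Gerin, Maazoun and Pierrot \cite{BBFGMP}. It holds for the separable permutations, for every substitution-closed class with finitely many simple permutations, and for the substitution closure of the $321$-avoiding permutations. In case (A), let $\tau\in(0,R_S)$ solve $S'(\tau)=2(1+\tau)^{-2}-1$. Let $\occ_+(\alpha)$ and $\occ_-(\alpha)$ be the numbers of occurrences of $12$ and of $21$ in $\alpha$, and put
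\begin{equation}\label{p}
v_\pm=\frac1{(1+\tau)^3}+\sum_{\alpha\in\mathcal C\text{ simple}}\occ_\pm(\alpha)\,\tau^{|\alpha|-2},\qquad p=\frac{v_+}{v_++v_-}.
\end{equation}
By \cite{BBFGMP}, model (A) converges to the biased Brownian separable permuton with parameter $p$, and model (B) is the law of an $n$-point sample from that permuton. For separable permutations $p=\frac12$. We always write $q=1-p$.

Let $B$ be a standard Brownian motion in $\mathbb R^d$, started at the origin, and define
\[
Y^{(d)}_0=\frac12|B(1)|^2,\qquad Y^{(d)}_h=\frac12\int_0^1\frac{(1-s)^{h-1}}{(h-1)!}\,|B(s)|^2\,ds,\quad h\ge1.
\]
Let $\Omega(k)$ be the number of prime factors of $k$, counted with multiplicity. In the three theorems below, convergence means convergence of the finite-dimensional distributions and of all mixed moments.

\begin{theorem}\label{thm1}
In every standard model, as $n\to\infty$,
\[
\Big(\frac{C_k}{(\log n)^{1+\Omega(k)}}\Big)_{k\ge1}\longrightarrow\big(c_k\,Y^{(4)}_{\Omega(k)}\big)_{k\ge1}.
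\]
The constants $c_k\in(0,\infty)$ depend only on $k$ and $p$. The first two are
\[
c_1=\frac p{2\pi q^2},\qquad c_2=\frac1{4\pi^2pq}.
\]
\end{theorem}

\begin{remark}
In particular, $E_nC_k\sim 2c_k(\log n)^{1+\Omega(k)}/(1+\Omega(k))!$. The variable $Y_0^{(4)}$ has density $x\ee^{-x}$, and $Y_1^{(4)}$ has Laplace transform $\cosh^{-2}\sqrt\lambda$ by the Cameron--Martin formula. For separable permutations the latter is the limit law of $\pi^2C_2/(\log n)^2$. The proof expresses every $c_k$ through convergent integrals of explicit algebraic functions.
\end{remark}

All the $Y_h^{(4)}$ are almost surely positive, so Theorem \ref{thm1} has the following consequence.

\begin{corollary}\label{cor}
In every standard model, the following limits hold in probability.

\noindent i. If $\Omega(k)=\Omega(l)$, then $C_k/C_l\to c_k/c_l$.

\noindent ii. If $\Omega(k)>\Omega(l)$, then $C_k/C_l\to\infty$.

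\noindent iii. For every $A$, the total number of cycles divided by $(\log n)^A$ tends to $\infty$.
\end{corollary}

Thus a large separable permutation has far more $8$-cycles than $6$-cycles, and far more $6$-cycles than $7$-cycles. Its number of $2$-cycles determines, to first order, its number of cycles of every prime length.

Theorem \ref{thm1} will be deduced from a finer result, which also explains the role of $\Omega$. The \emph{pattern} of a $\sigma$-invariant set of size $k$ is the element of $S_k$ obtained from the restriction of $\sigma$ by relabeling the set in increasing order. The pattern of a cycle is a cyclic permutation $\gamma$. Let $C(\gamma)$ be the number of cycles with pattern $\gamma$.

As in one-dimensional dynamics \cite{MN}, a \emph{block structure} of a cyclic $\gamma\in S_k$ is a partition of $[k]$ into intervals that are permuted by $\gamma$. The partition into singletons and the partition with one block both count. If there are $j$ blocks, the first is the orbit of $1$ under $\gamma^j$. Since initial intervals are nested, so are the corresponding subgroups of $\langle\gamma\rangle$. Hence the block structures of $\gamma$ form a chain under refinement. The \emph{depth} $h(\gamma)$ is their number minus one. Clearly $h(\gamma)\le\Omega(k)$, and $h(\gamma)=0$ only for $k=1$. For example, $h(2341)=1$ and $h(3421)=2$.

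\begin{theorem}\label{thm2}
In every standard model, as $n\to\infty$,
\[
\Big(\frac{C(\gamma)}{(\log n)^{1+h(\gamma)}}\Big)_{\gamma\text{ cyclic}}\longrightarrow\big(c(\gamma)\,Y^{(4)}_{h(\gamma)}\big)_{\gamma\text{ cyclic}}.
\]
The constants $c(\gamma)\in[0,\infty)$ depend only on $\gamma$ and $p$, and $c(\gamma)>0$ if and only if $\gamma$ is separable.
\end{theorem}

Now extend each $\sigma\in S_n$ by $\sigma(j)=j$ for $j>n$, and regard $P_n$ as a measure on the compact space $(\mathbb N\cup\{\infty\})^{\mathbb N}$. For separable permutations, $P_n$ converges weakly by \cite[Theorem 1]{P}.

\begin{theorem}\label{thm3}
Let $P_\infty$ be the infinite limit of separable permutations, or more generally any weak limit point of a standard model. Let $C_k^M$ be the number of $k$-cycles contained in $[M]$. Under $P_\infty$, as $M\to\infty$,
\[
\Big(\frac{C^M_k}{(\log M)^{1+\Omega(k)}}\Big)_{k\ge1}\longrightarrow\big(c_k\,Y^{(2)}_{\Omega(k)}\big)_{k\ge1},
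\]
with the constants of Theorem \ref{thm1}. The analogue of Theorem \ref{thm2} holds as well.
\end{theorem}

Here is an informal explanation, which is not used in the proofs. View the diagram at resolution $n^{1-s}$, and think of $s\in[0,1]$ as time. The blocks that meet the diagonal evolve like a critical branching process, with immigration from the two ends of the diagonal. After rescaling this is a squared Bessel process. Each end contributes two dimensions, and the infinite limit has only one end. As the resolution is refined, a cycle of $j$ blocks gives birth at a constant rate to cycles whose length is a multiple of $j$. Every such step contributes one integration and one factor of $\log n$, and the longest route from $1$ to $k$ has $\Omega(k)$ steps. Limits of this kind are known for decomposable critical branching processes \cite{FN}.

The proof is by the method of moments. We decompose a tree along its marked leaves, as in \cite{BBFGMP}, but we keep track of the exact position and value of every marked entry. Each moment then becomes a sum over the circulations on finitely many directed graphs. We evaluate these sums by ordering the variables by size and counting powers, a technique that goes back to Weinberg \cite{W} and Hepp \cite{H} for Feynman integrals. Throughout, the cycle lengths are fixed as $n\to\infty$; we prove nothing about macroscopic cycles.

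Section \ref{prelim} gives the exact formula for the moments, and Section \ref{count} gives its asymptotics. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{pf12}, and Theorem \ref{thm3} in Section \ref{pf3}.

\section{Preliminary results concerning trees with marked leaves}\label{prelim}

Fix a standard model. A \emph{tree} will be a finite rooted plane tree in which every internal vertex has some number $d\ge2$ of children and a label in $S_d$. Performing the substitutions indicated by a tree $t$ gives a permutation $\perm(t)$, whose entries correspond to the leaves.

We assign weights to the labels. In case (B), let $w(12)=p$ and $w(21)=q$. In case (A), let $w(\alpha)=1$ for simple $\alpha\in\mathcal C$, and let
\[
w(12\cdots d)=w(d\cdots21)=(-1)^d,\qquad d\ge2.
\]
All other labels have weight $0$. The weight $w(t)$ of a tree is the product of the weights of its labels. Then, for $\sigma\in S_n$,
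\begin{equation}\label{signed}
P_n(\sigma)\ \text{ is proportional to }\sum_{t:\,\perm(t)=\sigma}w(t).
\end{equation}
This is clear in case (B). In case (A), take a tree of nonzero weight and contract all edges that join two increasing labels or two decreasing labels. The result is the canonical substitution tree of $\sigma$, which is unique \cite{AA}. So the sum factors over the monotone vertices of the canonical tree. A vertex with $d$ children contributes $[x^d]F$, where $F=x+F^2/(1+F)$. Since $F=x/(1-x)$, the sum equals $1$ for $\sigma\in\mathcal C$, and it is $0$ otherwise. The advantage of \eqref{signed} is that it places no constraint on adjacent labels.

Let $\Phi(y)=\sum_\alpha w(\alpha)y^{|\alpha|}$. This is $2y^2/(1+y)+S(y)$ in case (A) and $y^2$ in case (B). In case (B) put $\tau=\frac12$, $v_+=p$ and $v_-=q$. In both cases $\sum|w(\alpha)|y^{|\alpha|}$ converges for some $y>\tau$, and with $v=v_++v_-$,
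\[
\Phi'(\tau)=1,\qquad v_\pm=\sum_\alpha w(\alpha)\occ_\pm(\alpha)\tau^{|\alpha|-2},\qquad\Phi''(\tau)=2v.
\]
The generating function of weighted trees, counted by leaves, satisfies $T_0(x)=x+\Phi(T_0(x))$. Put $\rho=\tau-\Phi(\tau)$ and $T(z)=T_0(\rho z)$. For small $\eta>0$, the function $T$ is analytic on
\[
\Delta=\{z:|z|<1+\eta,\ z\ne1,\ |\arg(z-1)|>\pi/4\},
\]
and near $1$ it is an analytic function of $\sqrt{1-z}$, with
\begin{equation}\label{sing}
T(z)=\tau-\beta\sqrt{1-z}+O(|1-z|),\quad \beta^2=\frac\rho v,\qquad[z^n]T\sim\frac{\beta}{2\sqrt\pi\,n^{3/2}}.
\end{equation}
In case (B) this is explicit. For case (A) see \cite{BBFGMP}, or apply \cite[Theorem VII.3]{FS} to $I=T_0/(1+T_0)$. This series solves $I=x+I^2/(1-I)+S(I/(1-I))$, and \eqref{H1} places the critical point inside the disc of convergence. Since $[z^n]T>0$ for all $n\ge1$, we have $|T(z)|<\tau$ for $|z|\le1$, $z\neq1$.

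An occurrence of $\xi\in S_d$ in $\alpha$ divides the diagram of $\alpha$ into $(d+1)^2$ cells. Using one variable for each cell, define
\[
\Psi_\xi(y)=\sum_\alpha w(\alpha)\sum_{\text{occurrences of $\xi$ in $\alpha$}}\ \prod_{c}y_c^{\,\#\{\text{other points of $\alpha$ in the cell $c$}\}}.
\]
This series converges on a polydisc of radius larger than $\tau$. For $d=1$ we write $\Psi$, we order the four cells as SW, NE, NW, SE, and we put $(p_1,p_2,p_3,p_4)=(p,p,q,q)$. At $(\tau,\tau,\tau,\tau)$ we have $\Psi=1$ and $\partial_r\Psi=vp_r$. Define
\[
W(m)=[z^m]\frac1{1-\Psi(T(z_1),\dots,T(z_4))},\qquad V_\xi(m)=[z^m]\,\Psi_\xi\big((T(z_c))_c\big),\quad|\xi|\ge2.
\]

Let $\varphi_a(x)=\frac a{2\sqrt\pi}x^{-3/2}\ee^{-a^2/(4x)}$ be the probability density on $(0,\infty)$ with Laplace transform $\ee^{-a\sqrt s}$. For $x\in(0,\infty)^4$, let
\begin{equation}\label{g}
g(x)=\int_0^\infty\prod_{r=1}^4\varphi_{p_ry}(x_r)\,dy=\frac{3p^2q^2}{4\pi^{3/2}}\,(x_1x_2x_3x_4)^{-3/2}\Big(\sum_{r=1}^4\frac{p_r^2}{x_r}\Big)^{-5/2}.
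\end{equation}
This function is homogeneous of degree $-\frac72$. It also appears in Maazoun's formula \cite{Ma} for the mean of the Brownian separable permuton. We write $\br m=m+1$.

\begin{lemma}\label{local}
i. $V_\xi(m)=O\big(\prod_c\br{m_c}^{-3/2}\big)$. Moreover $\sum_mV_{12}(m)=vp$ and $\sum_mV_{21}(m)=vq$.

\noindent ii. $W(m)=O\big(\br{\min_rm_r}^{5/2}\prod_r\br{m_r}^{-3/2}\big)$.

\noindent iii. $W(m)\sim g(m)/(\beta v)$ as $\min_rm_r\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $G$ is analytic on $\Delta^d$ and $G=O(\prod_r|1-z_r|^{-a_r})$. Cauchy's formula, with the contour of \cite[Theorem VI.3]{FS} in each variable, gives
\begin{equation}\label{transfer}
[z^m]G=O\Big(\prod_r\br{m_r}^{a_r-1}\Big).
\end{equation}
The operator $D_rG=\partial_{z_r}(z_rG)$ multiplies $[z^m]G$ by $\br{m_r}$. Apply all these operators to the series defining $V_\xi$. Since $T'(z)=O(|1-z|^{-1/2})$, \eqref{transfer} gives the bound in (i). The two sums are the values of $\Psi_{12}$ and $\Psi_{21}$ at $(\tau,\dots,\tau)$.

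Let $X(z)=1-\Psi(T(z_1),\dots,T(z_4))$. We claim that, for small $\eta$ and some $c>0$,
\begin{equation}\label{denom}
|X(z)|\ge c\max_r|1-z_r|^{1/2},\qquad z\in\Delta^4.
\end{equation}
Near $(1,1,1,1)$ this follows from
\[
X(z)=\beta v\sum_rp_r\sqrt{1-z_r}+O\big(\max_r|1-z_r|\big),
\]
because $|\arg\sqrt{1-z_r}|<3\pi/8$. By compactness, it remains to show that $X$ has no other zero on the closed unit polydisc. In case (A), put $A_+=(1+y_1)(1+y_2)-1$ and $A_-=(1+y_3)(1+y_4)-1$. Then
\[
\Psi=\frac{A_+}{1+A_+}+\frac{A_-}{1+A_-}+A_0,
\]
where $A_0$ is the contribution of the simple labels. Hence
\[
(1+A_+)(1+A_-)(1-\Psi)=1-\Theta,\qquad\Theta=A_+A_-+(1+A_+)(1+A_-)A_0.
\]
In case (B) put $\Theta=\Psi$. In both cases $\Theta$ has nonnegative coefficients, involves all four variables, and equals $1$ at $(\tau,\tau,\tau,\tau)$. So $|\Theta(y)|<1$ if $|y_r|\le\tau$ for all $r$, with at least one inequality strict. This proves \eqref{denom}.

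Suppose that $m_1$ is the smallest coordinate of $m$; the other cases are identical. By \eqref{denom},
\begin{equation}\label{dom}
D_2D_3D_4\frac1X=O\Big(|1-z_1|^{-2}\prod_{r\ge2}|1-z_r|^{-1/2}\Big).
\end{equation}
Now \eqref{transfer} gives $W(m)=O(\br{m_1}\prod_{r\ge2}\br{m_r}^{-3/2})$, which is (ii).

For (iii) we may pass to a subsequence along which $m_1/m_r\to\lambda_r\in[0,1]$ for each $r$. Substitute $z_r=1-s_r/m_r$ in the Cauchy integral of the left side of \eqref{dom}. After division by $m_1^2\prod_{r\ge2}m_r^{1/2}$, that function converges pointwise to
\[
\frac6{\beta v}\Big(\sum_rp_r\sqrt{\lambda_rs_r}\Big)^{-4}\prod_{r\ge2}\frac{p_r}{2\sqrt{s_r}}.
\]
The bound \eqref{dom} shows that the outer circles of the contours are negligible, and it gives dominated convergence on the remaining parts. Use $6a^{-4}=\int_0^\infty y^3\ee^{-ay}dy$ and the Hankel integrals
\[
\frac1{2\pi i}\int \ee^{s-a\sqrt s}\,ds=\varphi_a(1),\qquad\frac1{2\pi i}\int \ee^{s-a\sqrt s}\frac{ds}{\sqrt s}=\frac{\ee^{-a^2/4}}{\sqrt\pi}.
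\]
We obtain
\[
\beta v\,W(m)\,m_1^{-1}\prod_{r\ge2}m_r^{3/2}\longrightarrow\int_0^\infty\varphi_{p_1y}(1)\prod_{r\ge2}\frac{p_ry}{2\sqrt\pi}\,\ee^{-\lambda_rp_r^2y^2/4}\,dy>0.
\]
By \eqref{g}, the same limit is obtained with $g(m)$ in place of $\beta vW(m)$.
\end{proof}

Let $t$ be a tree with $k$ leaves and arbitrary labels. We associate with it a directed multigraph on $\{0,1,\dots,k\}$, and we call these $k+1$ nodes \emph{gaps}. Let $u$ be any vertex of $t$, possibly a leaf or the root. In $\perm(t)$, the leaves descending from $u$ occupy a \emph{position interval} $(a,a']$ and a \emph{value interval} $(b,b']$. The four \emph{main arcs} of $u$ are
\[
a\to b\ \ (\text{SW}),\qquad a'\to b'\ \ (\text{NE}),\qquad a\to b'\ \ (\text{NW}),\qquad a'\to b\ \ (\text{SE}).
\]
If $u$ has $d\ge2$ children, it also has $(d+1)^2$ \emph{auxiliary arcs}. There is one from each endpoint of its children's position intervals to each endpoint of their value intervals. All these arcs are regarded as distinct, and loops are allowed.

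A vector indexed by arcs is \emph{balanced} at a gap if its sum over the incoming arcs equals its sum over the outgoing arcs. A \emph{circulation} is a vector $m=(m_e)$ of nonnegative integers, called masses, that is balanced at every gap. Let $|m|=\sum_em_e$. Let $m_u$ and $m'_u$ be the restrictions of $m$ to the main and auxiliary arcs of $u$, and let $\xi_u$ be the label of $u$. Define
\begin{equation}\label{An}
A_n(t)=\sum_{\substack{m\text{ circulation}\\|m|=n-k}}a_n(m),\qquad a_n(m)=\frac{\rho^k}{[z^n]T}\prod_uW(m_u)\prod_{u\text{ internal}}V_{\xi_u}(m'_u).
\end{equation}

\begin{proposition}\label{exact}
For $\theta\in S_k$, the expected number under $P_n$ of invariant sets with pattern $\theta$ is $\sum_{t:\,\perm(t)=\theta}A_n(t)$. To count only the sets contained in $[M]$, one restricts \eqref{An} to circulations in which the arcs starting in $\{0,\dots,k-1\}$ have total mass at most $M-k$.
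\end{proposition}

\begin{proof}
By \eqref{signed}, we must sum the weights of trees with $n$ leaves, $k$ of which are marked. The marked leaves and their pairwise last common ancestors form a tree $t$. Label each of its internal vertices by the pattern formed by those children that have marked descendants. Then $\perm(t)$ is the pattern of the marked entries.

The large tree is recovered from $t$ in two steps. First insert a possibly empty path on the parent side of each vertex, the root included. Then attach unmarked subtrees along these paths and at the internal vertices of $t$. A vertex on a path is counted by $\Psi$, a whole path by $1/(1-\Psi)$, and an internal vertex $u$ of $t$ by $\Psi_{\xi_u}$. Each variable is replaced by the series of unmarked trees.

An unmarked subtree occupies an interval of positions and an interval of values. If $a$ marked entries lie to its left and $b$ lie below it, then its cell corresponds to an arc $a\to b$ of the multigraph. Let $m_e$ be the number of unmarked leaves belonging to the arc $e$. The marked trees with given $t$ and $m$ have total weight $\rho^{k-n}\prod W(m_u)\prod V_{\xi_u}(m'_u)$. All trees with $n$ leaves have total weight $\rho^{-n}[z^n]T$.

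Finally, the mass leaving $a$ is the number of unmarked positions preceded by exactly $a$ marked ones. The mass entering $a$ is the corresponding number of values. So the set of marked positions equals the set of marked values if and only if $m$ is a circulation. The last marked position is $k$ plus the mass leaving $\{0,\dots,k-1\}$.
\end{proof}

\section{The expected number of invariant sets}\label{count}

In this section $t$ is a fixed tree with $k$ leaves and $\theta=\perm(t)$. Implied constants may depend on $t$ and on the model.

A \emph{frame} of $t$ is a nonempty connected set $U$ of vertices with the following two properties. First, each vertex of $U$ either has no child in $U$, or has exactly two children in $t$, both in $U$. Thus $U$ is a labeled binary tree. Second, the position intervals of the leaves of $U$ coincide, up to order, with their value intervals. Then $\theta$ permutes these intervals according to $\perm(U)$.

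Let $Q(U)$ be the set of endpoints of these intervals, so that $|U|=2|Q(U)|-3$. Let $F(U)$ be the set of main arcs of the vertices of $U$. The main arcs of the leaves of $U$ connect $Q(U)$, and equally many of them enter and leave each gap. Hence $F(U)$ is strongly connected on $Q(U)$, and it carries a circulation that is positive on all its arcs.

For a set $F$ of arcs, let $f(F)$ be the number of vertices of $t$ whose four main arcs all lie in $F$. Let $\nu(F)=|F|-\sum_Q(|Q|-1)$ be the cycle rank of $F$, where $Q$ runs over the connected components, ignoring orientation. Put
\[
\delta(F)=\tfrac32|F|-\tfrac52f(F)-\nu(F).
\]
This exponent will measure the cost of making all the masses in $F$ large.

\begin{lemma}\label{power}
If $F\neq\emptyset$, then $\delta(F)\ge\frac12$. Equality holds if and only if $F$ is a single loop or $F=F(U)$ for a frame $U$.
\end{lemma}

\begin{proof}
Call a vertex \emph{full} if it is counted by $f(F)$. The main arcs of a full vertex lie in one component $Q$, and $|Q|\ge2$. Let $f_Q$ be the number of full vertices belonging to $Q$. Then
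\begin{equation}\label{delta}
2\delta(F)=\big(|F|-4f(F)\big)+\sum_{Q:\,|Q|\ge2}\big(2|Q|-2-f_Q\big).
\end{equation}
The first term is nonnegative. The position intervals of the $f_Q$ full vertices are distinct, and any two are nested or disjoint. Each is a union of some of the $j=|Q|-1$ elementary intervals between consecutive points of $Q$. Such a family has at most $2j-1$ members. Equality holds only if it contains every elementary interval and their union, and every non-elementary member is the disjoint union of two members. So $f_Q\le2|Q|-3$, and each term of the sum in \eqref{delta} is at least $1$.

If the sum is empty, then $F$ consists of loops and $2\delta(F)=|F|$. Otherwise $2\delta(F)\ge1$. In that case equality holds exactly when there is one component $Q$ with $|Q|\ge2$, the set $U$ of full vertices has $2|Q|-3$ elements, and $F$ consists of their main arcs. Every frame satisfies these conditions.

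Conversely, suppose that they hold. If the interval of a vertex is the disjoint union of the intervals of two other vertices, then these are its only children. So the equality case above shows that $U$ has the first property of a frame, and that the position intervals of its leaves are the elementary intervals of $Q$. The same argument applies to value intervals. Hence $U$ is a frame.
\end{proof}

We call $F$ \emph{critical} if $\delta(F)=\frac12$. Every other nonempty set has $\delta(F)\ge1$. We next find the longest chains of critical sets.

For any permutation $\zeta$, let
\[
\omega(\zeta)=\sum_{\text{cycles of }\zeta}\big(1+h(\text{pattern of the cycle})\big).
\]
Write $\omega(U)=\omega(\perm(U))$ and $\omega=\omega(\theta)$. For a cyclic $\gamma\neq1$, let $\gamma^-$ be the permutation induced on the blocks of its finest block structure other than the singletons. Then $h(\gamma^-)=h(\gamma)-1$. Consider the following \emph{moves} on a labeled binary tree $U$.

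\smallskip
\noindent\textbf{I.} Add a new root labeled $12$, whose children are the old root and a new leaf, in either order.

\noindent\textbf{II.} Replace a leaf that is a fixed point of $\perm(U)$ by a vertex labeled $12$ with two leaves.

\noindent\textbf{III.} Choose a cyclic $\gamma\neq1$ and a cycle of $\perm(U)$ with pattern $\gamma^-$. Replace its leaves by labeled binary trees of equal size, so that it becomes a single cycle with pattern $\gamma$.
\smallskip

\begin{lemma}\label{chains}
If $U\subsetneq U'$ are frames, then $\omega(U')\ge\omega(U)+1$, with equality if and only if $U'$ arises from $U$ by one move. Also $\omega(U)\le\omega$, with equality only if $U$ is all of $t$.
\end{lemma}

\begin{proof}
The leaves of $U'$ that descend from the root of $U$ subdivide the intervals of the leaves of $U$. Those lying over one cycle of $\perm(U)$, with pattern $\gamma_0$, form one or more cycles of $\perm(U')$. Each of these has a block structure on which it induces $\gamma_0$. So its depth is at least $h(\gamma_0)$, with equality only if its length is $|\gamma_0|$. The remaining leaves of $U'$ form additional cycles.

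It follows that $\omega(U')\ge\omega(U)$, with equality only if the two frames have the same leaves, and hence coincide. The same argument, with $t$ in place of $U'$, proves the last assertion.

An increase of exactly one can occur in three ways. There may be no subdivision and one additional cycle, which must be a fixed point; this is move I. One cycle may be replaced by several, which adds at least $1+h(\gamma_0)$; then a fixed point is replaced by two fixed points, and this is move II. Finally, one cycle may be replaced by a single cycle whose depth is larger by one; this is move III.
\end{proof}

By Lemmas \ref{power} and \ref{chains}, a chain of critical sets has at most $\omega+1$ members. We call a chain with $\omega+1$ members a \emph{history} of $t$. It has the form
\[
\{e_0\}\subset F(U_1)\subset\dots\subset F(U_\omega).
\]
Here $U_1$ is a single vertex, $e_0$ is its SW loop or its NE loop, each $U_i$ arises from $U_{i-1}$ by a move, and $U_\omega=t$. In particular, only binary trees can have histories.

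We attach an integral to each step of a history. For $i\ge2$, put
\[
\cE_i=F(U_i)\setminus F(U_{i-1}),\qquad Q_i=Q(U_i)\setminus Q(U_{i-1}),\qquad g_i(x)=\prod_{u\in U_i\setminus U_{i-1}}g(x_u).
\]
Let $\cE_1=F(U_1)\setminus\{e_0\}$, and let $Q_1$ consist of the gap of $Q(U_1)$ that does not carry $e_0$. Listing the remaining loop first, put
\[
g_1(x_2,x_3,x_4)=\lim_{y\to\infty}2\sqrt\pi\,y^{3/2}g(y,x_2,x_3,x_4).
\]
Let $\Lambda_i\subset\mathbb Z^{\cE_i}$ be the lattice of vectors that are balanced at every gap of $Q_i$. Each gap of $Q_i$ is joined by a path in $\cE_i$ to a gap outside $Q_i$. Hence any integer imbalances on $Q_i$ can be realized by an integer vector of comparable size, and $\Lambda_i$ has rank $|\cE_i|-|Q_i|$.

For $i=1$ this rank is $2$. For $i\ge2$ there are $2|Q_i|$ new vertices, so it is $7|Q_i|$. In both cases $g_i$ is homogeneous, of degree equal to minus the rank. Let $dx$ be Lebesgue measure on the span of $\Lambda_i$, normalized so that $\Lambda_i$ has covolume one. Then $g_i(x)\,dx$ is invariant under dilations. Define
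\begin{equation}\label{J}
J_i=\int_{x>0,\ 1\le|x|<\ee}g_i(x)\,dx.
\end{equation}
We have $J_i>0$, because $F(U_i)$ carries a positive circulation. The \emph{weight} of the history is $p^{n_+}q^{n_-}J_1\cdots J_\omega$, where $n_+$ and $n_-$ count the labels $12$ and $21$ in $t$.

\begin{proposition}\label{asymp}
Every history has finite weight, and
\[
\lim_{n\to\infty}\frac{\omega!\,A_n(t)}{(\log n)^\omega}=\text{the sum of the weights of the histories of $t$}.
\]
\end{proposition}

\begin{proof}
Let $L=\log n$.

\emph{Step 1. A bound for one profile.} The \emph{profile} of a circulation $m$ in \eqref{An} is the decreasing sequence of sets $F_s=\{e:\br{m_e}\ge2^s\}$, $s\ge1$. The last nonempty one has index $s^*=\log_2n+O(1)$. Fix a profile that occurs, and let $j_e=\#\{s:e\in F_s\}$. Thus $2^{j_e}\le\br{m_e}<2^{j_e+1}$. By Lemma \ref{local} and \eqref{sing},
\begin{equation}\label{term}
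a_n(m)=O\Big(n^{3/2}\prod_{s\le s^*}2^{-\frac32|F_s|+\frac52f(F_s)}\Big).
\end{equation}

Build a spanning forest greedily, examining the arcs in order of decreasing $j_e$. Exactly $\nu(F_s)$ arcs of $F_s$ are left out, and a circulation is determined by its values off the forest. So for fixed $K$, the number of circulations of arbitrary total mass with $m_e\le K2^{j_e}$ for all $e$ is $O(\prod_s2^{\nu(F_s)})$.

Prescribing $|m|=n-k$ saves a factor of $n$. Indeed, a circulation is a positive combination of a bounded number of directed cycles. Hence there is a directed cycle $\Gamma$, which we fix for the profile, on which every $2^{j_e}$ is at least a constant multiple of $n$. Consider the map $(m,i)\mapsto m+i\mathbf 1_\Gamma$, where $m$ has the given profile, $|m|=n-k$ and $0\le i<n$. It is injective, since the total mass determines $i$. For a suitable $K$, its image lies in the set just counted.

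Combining this with \eqref{term} and Lemma \ref{power}, we find that the sum of $|a_n(m)|$ over the profile is
\begin{equation}\label{profile}
O\Big(n^{1/2}\prod_{s\le s^*}2^{-\delta(F_s)}\Big)=O(2^{-b/2}),
\end{equation}
where $b$ is the number of $s\le s^*$ for which $F_s$ is not critical.

\emph{Step 2. Summing over profiles.} A profile is specified by its chain of distinct nonempty sets and by their multiplicities. There are finitely many possible chains. Fix one, with $l$ critical sets, and fix $b$. The number of choices for the noncritical multiplicities is bounded by a polynomial in $b$. The critical multiplicities add up to $\log_2n-b+O(1)$, so there are $O(L^{\max(l-1,0)})$ choices for them. Since $l\le\omega+1$, \eqref{profile} gives
\begin{equation}\label{upper}
\sum_m|a_n(m)|=O(L^\omega).
\end{equation}
The same count bounds three parts of this sum. Profiles that contain no history contribute $O(L^{\omega-1})$. Profiles that contain a history, one of whose sets has multiplicity below $3\sqrt L$, contribute $O(L^{\omega-1/2})$. Profiles with $b>b_0$ contribute at most $\epsilon(b_0)L^\omega$, where $\epsilon(b_0)\to0$ as $b_0\to\infty$.

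For a history $\mathcal H$, put $N_0=m_{e_0}$, $N_i=\sum_{e\in\cE_i}m_e$ for $1\le i\le\omega$, and $N_{\omega+1}=1$. Let $\mathcal R(\mathcal H,R)$ be the set of circulations in \eqref{An} whose auxiliary masses are at most $R$ and which satisfy
\[
m_e\ge N_i/R\quad(e\in\cE_i,\ 1\le i\le\omega),\qquad N_i\ge \ee^{\sqrt L}N_{i+1}\quad(0\le i\le\omega).
\]
For fixed $R$ and large $n$ these sets are disjoint, since $\mathcal H$ can be read off from the sizes of the masses.

Suppose that the profile of $m$ is of none of the three kinds just bounded. Then it contains a history $\mathcal H$. The auxiliary arcs have $j_e\le b_0$, the $j_e$ within each $\cE_i$ differ by at most $b_0$, and successive groups are separated by at least $3\sqrt L$. So $m\in\mathcal R(\mathcal H,R)$ for large $n$, with $R$ depending only on $b_0$ and $t$. Therefore
\begin{equation}\label{outside}
\lim_{R\to\infty}\limsup_{n\to\infty}\ L^{-\omega}\sum_{m\notin\bigcup_{\mathcal H}\mathcal R(\mathcal H,R)}|a_n(m)|=0.
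\end{equation}

\emph{Step 3. The contribution of one history.} Fix $\mathcal H$ and a large $R$. The tree $t$ is now binary, with $2k-1$ vertices, of which $k-1$ are internal. On $\mathcal R(\mathcal H,R)$, all main masses tend to infinity, $N_0\sim n$ and $N_1=o(n)$. By \eqref{sing}, $\rho^k\beta^{-1}(\beta v)^{1-2k}=v^{1-k}$. So Lemma \ref{local}(iii) and \eqref{g} give, uniformly,
\[
a_n(m)=(1+o(1))\prod_{u\text{ internal}}\frac{V_{\xi_u}(m'_u)}v\ \prod_{i=1}^\omega g_i(m|_{\cE_i}).
\]

We choose first the auxiliary masses, then the masses on $\cE_\omega,\cE_{\omega-1},\dots,\cE_1$. The last mass $m_{e_0}$ is determined by $|m|=n-k$. The sets $Q_i$ partition all the gaps except the one carrying $e_0$, and balance at that gap follows from balance at the others. Neither $e_0$ nor any arc of $\cE_1,\dots,\cE_{i-1}$ touches $Q_i$. Hence, given the earlier choices, balance on $Q_i$ says exactly that $m|_{\cE_i}$ lies in a translate of $\Lambda_i$ by a vector of size $O_R(N_{i+1})$.

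Let $N\ge \ee^{\sqrt L}N_{i+1}$, and sum $g_i$ over the points of this translate with $N\le N_i<\ee N$ and $\min_{e\in\cE_i}m_e\ge N_i/R$. After dilation by $1/N$, this is a Riemann sum of a uniformly continuous function over a bounded convex set. Its mesh and its shift both tend to zero. So it equals $J_i^R+o(1)$, uniformly in $N$ and in the earlier choices. Here $J_i^R$ is the integral \eqref{J} restricted to $\min_ex_e\ge|x|/R$.

The integers $\lfloor\log N_i\rfloor$, $1\le i\le\omega$, range over the decreasing sequences in $[0,L]$ whose terms are at distance at least $\sqrt L+O(1)$ from each other and from the endpoints. There are $(1+o(1))L^\omega/\omega!$ such sequences. Thus
\[
\lim_{n\to\infty}\frac{\omega!}{L^\omega}\sum_{m\in\mathcal R(\mathcal H,R)}a_n(m)=\prod_{u\text{ internal}}\Big(\frac1v\sum_{\max m'\le R}V_{\xi_u}(m')\Big)\prod_{i=1}^\omega J_i^R.
\]
As $R\to\infty$, the first product tends to $p^{n_+}q^{n_-}>0$ by Lemma \ref{local}(i), and $J_i^R$ increases to $J_i>0$. By \eqref{upper}, the right side is bounded uniformly in $R$, so every $J_i$ is finite. The proposition now follows from \eqref{outside}.
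\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{pf12}

We distribute the weight of a history over its steps. The first step has weight $J_1$. Step $i\ge2$ has weight $J_i$, multiplied by $p$ for each label $12$ that it creates and by $q$ for each label $21$.

In a move of type III, the set $Q_i$ consists of the new gaps inside the intervals of the chosen cycle. The incidences of the new arcs with these gaps depend only on $\gamma$ and on the inserted trees. So the weight of the move does not depend on the rest of the history. For separable cyclic $\gamma\ne1$, let $a(\gamma)$ be the total weight of the moves that turn a given cycle with pattern $\gamma^-$ into one with pattern $\gamma$. Both $\gamma^-$ and the blocks of $\gamma$ are separable. By induction on the depth, such moves exist and each occurs in some history. Hence $0<a(\gamma)<\infty$. A nonseparable $\gamma$ is never produced by a move, and we then put $a(\gamma)=0$.

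\begin{lemma}\label{weights}
Let $\kappa=p/(2\pi q^2)$. The first step, each move of type I and each move of type II have weight $\kappa$. Moreover $a(21)=q/(2\pi p^2)$.
\end{lemma}

\begin{proof}
By dilation invariance, $|x|$ may be replaced in \eqref{J} by any almost everywhere positive function that is homogeneous of degree one.

In the first step, the loop mass $x_2$ is free, and balance means $x_3=x_4=x$. Integrating $g_1$ over $x_2$ gives
\[
\int_0^\infty py\,\varphi_{qy}(x)^2\,dy=\frac{pq^2}{4\pi x^3}\int_0^\infty y^3\ee^{-q^2y^2/(2x)}dy=\frac\kappa x.
\]
Integration over $1\le x<\ee$ gives $J_1=\kappa$.

A move of type I or II creates two vertices and one gap. For both vertices the position and value intervals coincide, so their SW and NE arcs are loops. Let $D=x_4-x_3$ be the SE mass minus the NW mass. Balance says that the two values of $D$ are opposite in move I and equal in move II. Integrating $g$ over the two loops gives
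\[
\int_0^\infty\varphi_{qy}(x_3)\varphi_{qy}(x_4)\,dy=\frac{(x_3+x_4)^{-3/2}}{2q\sqrt\pi}.
\]
Integrating further with $D$ fixed gives $1/(2q\sqrt{\pi|D|})$. Hence
\[
J_i=\int_{1\le|D|<\ee}\frac{dD}{4\pi q^2|D|}=\frac1{2\pi q^2},
\]
and the new label contributes the factor $p$.

Finally, a fixed point becomes a $2$-cycle when it is replaced by a vertex labeled $21$ with two leaves. The NW and SE masses of these leaves are free, and balance says that the two values of $x_1-x_2$ are equal. This is the previous calculation with $p$ and $q$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $r=(r_\gamma)$ be a finitely supported family of nonnegative integers indexed by cyclic patterns, and put $\omega(r)=\sum_\gamma r_\gamma(1+h(\gamma))$. The product $\prod_\gamma\binom{C(\gamma)}{r_\gamma}$ counts the invariant sets that have exactly $r_\gamma$ cycles of pattern $\gamma$ for every $\gamma$. By Propositions \ref{exact} and \ref{asymp},
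\begin{equation}\label{binom}
E_n\prod_\gamma\binom{C(\gamma)}{r_\gamma}=\big(H(r)+o(1)\big)\frac{(\log n)^{\omega(r)}}{\omega(r)!},
\end{equation}
where $H(r)$ is the total weight of the histories of all trees whose permutation has these cycle counts. We put $H(0)=1$, and $H(r)=0$ if $r$ has a negative coordinate.

A move either appends a fixed point, or inflates leaves by amounts that are constant along cycles. So after any sequence of moves, all the earlier trees are frames of the final one. It follows that trees equipped with a history correspond bijectively to a choice of one of the two loops of the one-leaf tree, followed by an arbitrary sequence of moves. By Lemma \ref{weights}, the choice of the loop may be counted as a move of type I from the empty tree.

Let $\mathbf e_\gamma$ denote the unit vectors, and consider the last move. From cycle counts $r-\mathbf e_1$, there are two moves of type I and $r_1-1$ moves of type II. From $r-\mathbf e_\gamma+\mathbf e_{\gamma^-}$, there are $r_{\gamma^-}+1$ cycles that can be turned into $\gamma$. Thus, for $r\neq0$ with nonnegative coordinates,
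\begin{equation}\label{Hrec}
H(r)=\kappa(r_1+1)H(r-\mathbf e_1)+\sum_{\gamma\ne1}a(\gamma)(r_{\gamma^-}+1)H(r-\mathbf e_\gamma+\mathbf e_{\gamma^-}).
\end{equation}

A monomial differs from the corresponding product of falling factorials by products with smaller $\omega(r)$. So \eqref{binom} gives
\[
\lim_{n\to\infty}E_n\prod_\gamma\Big(\frac{C(\gamma)}{(\log n)^{1+h(\gamma)}}\Big)^{r_\gamma}=\mu(r):=\frac{H(r)\prod_\gamma r_\gamma!}{\omega(r)!}.
\]
In terms of $\mu$, the recursion \eqref{Hrec} reads
\begin{equation}\label{murec}
\omega(r)\mu(r)=\kappa r_1(r_1+1)\mu(r-\mathbf e_1)+\sum_{\gamma\ne1}a(\gamma)r_\gamma\,\mu(r-\mathbf e_\gamma+\mathbf e_{\gamma^-}).
\end{equation}
Together with $\mu(0)=1$, this determines $\mu$ by induction on $\omega(r)$.

Now let $B$ be a Brownian motion in $\mathbb R^d$, and define
\[
X_1(s)=\frac\kappa2|B(s)|^2,\qquad X_\gamma(s)=a(\gamma)\int_0^sX_{\gamma^-}(y)\,dy,\quad\gamma\ne1.
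\]
The generator of $X_1$ is $\kappa(x\partial_x^2+\frac d2\partial_x)$, which maps $x^j$ to $\kappa j(j-1+\frac d2)x^{j-1}$. By Brownian scaling,
\[
E\prod_\gamma X_\gamma(s)^{r_\gamma}=s^{\omega(r)}E\prod_\gamma X_\gamma(1)^{r_\gamma}.
\]
Differentiate at $s=1$, using It\^o's formula on the left. For $d=4$, we find that the mixed moments of $(X_\gamma(1))_\gamma$ satisfy \eqref{murec}. So they are equal to $\mu(r)$.

Each $X_\gamma(1)$ is bounded by a constant multiple of $\sup_{s\le1}|B(s)|^2$, which has a finite exponential moment. Hence the finite-dimensional distributions are determined by their moments, and convergence in distribution follows. Finally, $X_\gamma(1)=c(\gamma)Y^{(d)}_{h(\gamma)}$, where
\[
c(1)=\kappa,\qquad c(\gamma)=a(\gamma)c(\gamma^-).
\]
These constants depend only on $\gamma$ and $p$, and they are positive exactly for separable $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
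We have $C_k=\sum_\gamma C(\gamma)$, summed over the cyclic $\gamma\in S_k$, and each of these has $h(\gamma)\le\Omega(k)$. So Theorem \ref{thm2} gives the asserted convergence, with
\[
c_k=\sum_{\gamma\in S_k\text{ cyclic},\ h(\gamma)=\Omega(k)}c(\gamma).
\]
To see that $c_k>0$, let $\gamma$ be separable and cyclic, and let $\ell$ be a prime. Then
\[
\gamma[\,23\cdots\ell1,\ 12\cdots\ell,\ \dots,\ 12\cdots\ell\,]
\]
is separable and cyclic, with size $\ell|\gamma|$ and depth $h(\gamma)+1$. Applying this once for each prime factor of $k$ produces a separable cyclic pattern of size $k$ and depth $\Omega(k)$. The values $c_1=\kappa$ and $c_2=\kappa\,a(21)$ are given by Lemma \ref{weights}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{pf3}

Let $C^M(\gamma)$ be the number of cycles with pattern $\gamma$ contained in $[M]$, and fix $r\ne0$. The product $\prod_\gamma\binom{C^M(\gamma)}{r_\gamma}$ depends only on the events $\{\sigma(i)=j\}$ with $i,j\le M$. So it is a bounded continuous function on $(\mathbb N\cup\{\infty\})^{\mathbb N}$. Choose $n=n(M)\ge \ee^M$ such that its expectations under $P_n$ and $P_\infty$ differ by at most $1/M$.

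We evaluate the expectation under $P_n$ by the restricted sums in Proposition \ref{exact}. We follow the proof of Proposition \ref{asymp}, now with $L=\log M$. By the restriction and by balance at the gap $k$, every arc other than a loop at $k$ has mass at most $M$. So for $s>\log_2(M+1)$, the set $F_s$ consists of loops at $k$.

The bound \eqref{profile} is unchanged. In Step 2, each set $F(U)$ now has multiplicity $O(L)$. The multiplicity of a single loop, if there is one, is determined up to $O(1)$ by the other multiplicities. So for a chain containing $l$ frames, the number of profiles with a given $b$ is at most $L^l$ times a polynomial in $b$. This gives \eqref{upper} again. It also allows us to discard, with the same error bounds as before, the profiles with fewer than $\omega$ frames, those with a frame of multiplicity below $3\sqrt L$, and those with $b>b_0$.

Since $n\ge \ee^M$, for large $M$ every remaining profile contains a single loop at $k$ with multiplicity at least $3\sqrt L$. Hence \eqref{outside} holds with the union taken only over the histories whose loop $e_0$ is at the gap $k$.

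For such a history, the NW arc of $U_1$ does not start at $k$. So on $\mathcal R(\mathcal H,R)$, for large $M$, the restriction holds when $N_1\le M/2$ and fails when $N_1>RM$. Thus $\log N_1$ ranges up to $L+O_R(1)$, and Step 3 applies without change. We conclude that \eqref{binom} holds for $C^M(\gamma)$ under $P_\infty$, with $\log M$ in place of $\log n$, and with $H(r)$ counting only the histories whose loop is at $k$.

These are the histories in which $e_0$ is the NE loop and every move of type I puts its new leaf on the left. There is now one move of type I at each stage instead of two. So the factor $r_1+1$ in \eqref{Hrec} becomes $r_1$, and the factor $r_1(r_1+1)$ in \eqref{murec} becomes $r_1^2$. This is the recursion for the moments of $(X_\gamma(1))_\gamma$ when $d=2$. The analogue of Theorem \ref{thm2} follows as in Section \ref{pf12}, and summing over the patterns of each size completes the proof. \hfill$\square$

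\end{document}
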